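\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{notn}[prop]{Notation}

\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}
\def\DM{\mathrm{DM}}\def\Sm{\mathrm{Sm}}
\def\AA{\mathbb A}\def\GG{\mathbb G}\def\NN{\mathbb N}
\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\cO{\mathcal O}\def\cY{\mathcal Y}\def\fX{\mathfrak X}

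\title[Motives of stacks of sheaves via Quot schemes]{Motives of stacks of
sheaves on a curve via split embeddings of Quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulae of Hoskins and Pepin Lehalleur for the
Voevodsky motives of the stacks of torsion sheaves, vector bundles and coherent
sheaves on a smooth projective curve. All three follow from one computation
with Quot schemes, which does not require rational coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $k$ and a smooth projective geometrically connected curve $C$ over
$k$. Coherent sheaves on $C$ of rank $n$ and degree $d$ are parametrised by a
smooth algebraic stack $\Coh_{n,d}$, in which the vector bundles form an open
substack $\Bun_{n,d}$. The rational cohomology of $\Bun_{n,d}$ was determined
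by Atiyah and Bott \cite{AB}, that of $\Coh_{0,d}$ by Laumon \cite{Laumon}, and
that of $\Coh_{n,d}$ for $n>0$ by Heinloth \cite{Heinloth}.

Hoskins and Pepin Lehalleur lifted these computations to Voevodsky's category
$\DM(k,\QQ)$ \cite[Theorem 1.1]{HPL3}. We give a uniform proof of all three
parts of their theorem, including the formula for $\Bun_{n,d}$, which they had
established earlier in \cite{HPL2}. Their theorem is the case $R=\QQ$ of the
following statement.

\begin{thm}\label{main thm}
Let $R$ be a commutative ring in which the exponential characteristic of $k$ is
invertible. If $C$ has a rational point, the following hold in $\DM(k,R)$.
\begin{enumerate}
\item (Theorem \ref{thm torsion}) For $d\geq 0$,
\[ M(\Coh_{0,d})\simeq \bigoplus_{d_0+d_1+\cdots=d}\ \bigotimes_{i\geq 0}
M(C^{(d_i)})\{id_i\}. \]
When $R=\QQ$, this gives
$M(\Coh_{0,d})\simeq \Sym^d M(\Coh_{0,1})\simeq \Sym^d M(C\times B\GG_m)$.
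\item (Theorem \ref{thm bun}) For $n>0$ and $d\in\ZZ$,
\[ M(\Bun_{n,d})\simeq M(\Jac(C))\otimes M(B\GG_m)\otimes
\bigotimes_{i=1}^{n-1}Z(C,R\{i\}). \]
\item (Theorem \ref{thm coh}) For $n>0$ and $d\in\ZZ$,
\[ M(\Coh_{n,d})\simeq M(\Jac(C))\otimes M(B\GG_m)\otimes
\bigotimes_{i=1}^{\infty}Z(C,R\{i\}). \]
\end{enumerate}
In these formulae, $C^{(j)}$ is the $j$th symmetric power of $C$, the symbol
$\{i\}$ stands for $(i)[2i]$, and
$Z(C,R\{i\}):=\bigoplus_{j\geq 0}M(C^{(j)})\{ij\}$.
\end{thm}

As in \cite{HPL3}, the infinite tensor product is the colimit of its finite
partial products, each new factor being inserted through its summand $R$ with
$j=0$. Whether (2) holds beyond rational coefficients was left open in
\cite[\S 1.2]{HPL2}; see Remark \ref{rmk integral}.

The earlier proofs of (1) and (2) extend symmetric group actions across small
maps, using the six operations on motivic sheaves over schemes \cite{HPL2} and
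over stacks \cite{HPL3}. For (2) one also needs the presentation of
$M(\Bun_{n,d})$ as a colimit of motives of Quot schemes, obtained from
codimension estimates in \cite{HPL1}, and then a computation of the transition
maps in this colimit. Part (3) is deduced in \cite{HPL3} from (1) and (2) by
stratifying $\Coh_{n,d}$.

Our starting point is that the transition maps need not be computed, because the
colimit of a sequence of split injections is determined by its first term and
the cokernels. Consider the Quot scheme of torsion quotients of a sum of line
bundles, and enlarge it by adding one summand or by twisting one summand by a
point. For a suitable stratification of the larger Quot scheme, the complement
of the smaller one is a union of strata. This shows at once that the embedding
splits on motives and what its cokernel is (\S\ref{sec quot}). Explicit
$\AA^1$-homotopies then identify the three motives in Theorem \ref{main thm}
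with the colimits in which the rank, the length of the quotient, or both tend to
infinity. We use no small maps, motivic sheaves or codimension estimates, and no
result of \cite{HPL1,HPL2,HPL3}.

The closest antecedent of this argument is the work of Bifet, Ghione and Letizia
\cite{BGL}, building on \cite{Bifet}. The approximation of vector bundles by
Quot schemes is theirs, and our stratification is a refinement of the one in
\cite[\S 3]{BGL}. They also twist one summand at a time, in order to show that
$\ell$-adic cohomology stabilises \cite[Lemma 4.4]{BGL}; for this they use the
stratification opposite to ours. The Chow motive of an individual Quot scheme
was computed by del Ba\~no \cite{dB}. Splitting a filtration whose graded pieces
are Chow motives is a standard device (see \cite{Karpenko} and
\cite[\S 4]{HPL3}). What we add is Proposition \ref{prop split} and its use to
bypass the transition maps, the homotopy in Proposition \ref{prop frames}, and
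the direct passage from rank zero to positive rank in Proposition
\ref{prop stable}. Other sources are indicated where they are used.

\subsection*{Conventions and motivic set-up}

We fix $x\in C(k)$, and write $U:=C\setminus\{x\}$, which is affine, and $k_x$
for the skyscraper sheaf of length one at $x$. A sheaf on $C$ and its pullback
to $S\times C$ are denoted by the same letter.

\subsubsection*{Categories of motives}
We regard the category $\DM(k,R)$ of Nisnevich motives as a stable
$\infty$-category. It is compactly generated and its tensor product preserves
colimits. The colimit of a sequence $A_0\to A_1\to\cdots$ is the cone of
$\id-\mathrm{shift}$ on $\bigoplus A_l$, so up to isomorphism it depends only on
the sequence in the homotopy category. We use the following standard properties
of the motive $M$ and the compactly supported motive $M^c$ of separated finite
type $k$-schemes; see \cite{Voevodsky,MVW}, and \cite{Kelly,CD} in positive
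characteristic.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Both $M$ and $M^c$ send products to tensor products, and they
agree on proper schemes. On smooth schemes, $M$ is functorial for finite
correspondences, is $\AA^1$-invariant and has Mayer--Vietoris triangles for
Zariski covers.
\item\label{M2} A closed subscheme $Z\subset X$ gives a distinguished triangle
$M^c(Z)\to M^c(X)\to M^c(X\setminus Z)$. If $Y\to X$ is a vector bundle of rank
$r$, then $M^c(Y)\simeq M^c(X)\{r\}$.
\item\label{M3} For $X$ and $Y$ smooth, projective and connected, and
$q=\dim Y+j-i$, we have
\[\Hom(M(X)\{i\},M(Y)\{j\}[1])\simeq H^{2q+1}(X\times Y,R(q))=0.\]
\end{enumerate}
By a \emph{Chow motive} we mean a direct summand of a finite sum of objects
$M(X)\{i\}$ with $X$ smooth and projective. By \ref{M3}, a distinguished triangle
$A\to B\to A'\to A[1]$ splits whenever $A$ and $A'$ are Chow motives.

\subsubsection*{Motives of stacks}
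A smooth stack defines a presheaf of groupoids on the category $\Sm_k$ of smooth
separated finite type $k$-schemes. The functor $M$ extends uniquely to a
colimit-preserving functor on presheaves of spaces on $\Sm_k$
\cite[Theorem 5.1.5.6]{HTT}, namely
\[ M(\fX)=\colim_{S\in\Sm_k,\ S\to\fX}M(S). \]
Passing to colimits gives $M(S\times\fX)\simeq M(S)\otimes M(\fX)$ for
$S\in\Sm_k$. In particular, $\AA^1$-homotopic maps of presheaves induce the same
map of motives. When $R=\QQ$, Nisnevich and \'etale motives agree and $M$ has
\'etale descent \cite[Lecture 14]{MVW}. Since a smooth atlas has sections
\'etale locally, the motive of a smooth stack is then the colimit of the motives
of the \v{C}ech nerve of an atlas. It is therefore the motive considered in
\cite{HPL3}.

\section{Embeddings of Quot schemes and motives}\label{sec quot}

In this section, $V$ is a non-zero direct sum of line bundles on $C$. We write
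$\Quot(V,m)$ for the projective scheme of subsheaves $E\subset V$ such that
$V/E$ is torsion of length $m$. It is smooth, as $\mathrm{Ext}^1(E,V/E)=0$
\cite[Proposition 2.2.8]{HL}, and it is $C^{(m)}$ when $V$ has rank one.

\begin{defn}
An \emph{elementary embedding} is a morphism of one of the forms
\begin{align}
\Quot(V,m)&\to\Quot(V\oplus L,m), & E&\mapsto E\oplus L, \tag{A}\label{A}\\
\Quot(L\oplus W,m)&\to\Quot(L(x)\oplus W,m+1), & E&\mapsto E, \tag{B}\label{B}
\end{align}
where $L$ is a line bundle and $W$ is a possibly empty sum of line bundles. The
order in which summands are written is immaterial. These morphisms are proper
monomorphisms, hence closed immersions.
\end{defn}

\begin{notn}
For $1\leq n\leq\infty$ and $0\leq m\leq\infty$, let $I(n,m)$ be the set of
finitely supported sequences $a=(a_0,a_1,\dots)$ of non-negative integers with
$a_i=0$ for $i\geq n$ and $|a|:=\sum a_i\leq m$. Put
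\[ P_a:=M^c(U^{(a_0)})\otimes\bigotimes_{i\geq 1}M(C^{(a_i)})\{ia_i\}
\qquad\text{and}\qquad P(n,m):=\bigoplus_{a\in I(n,m)}P_a. \]
\end{notn}

The goal of the section is the following computation.

\begin{thm}\label{thm quot}
Let $\Quot(V_0,m_0)\to\Quot(V_1,m_1)\to\cdots$ be a sequence of morphisms, each
of which is a composite of elementary embeddings. Then
\[ \colim_l M(\Quot(V_l,m_l))\simeq P\bigl(\sup_l\rk V_l,\ \sup_l m_l\bigr). \]
\end{thm}

\subsection{Symmetric powers of the curve}

In rank one we need the classical splitting of symmetric products due to
Steenrod and Dold \cite{Dold}, which for Chow groups of symmetric powers of
curves goes back to Collino \cite{Collino}. We include the argument.

\begin{lemma}\label{lemma sym}
We have $M(C^{(m)})\simeq\bigoplus_{j=0}^m M^c(U^{(j)})$. In particular, every
$P_a$ is a Chow motive.
\end{lemma}
\begin{proof}
For $m\geq1$, the closed immersion $\iota:C^{(m-1)}\to C^{(m)}$,
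$D\mapsto D+x$, has complement $U^{(m)}$. By \ref{M2} and induction, it is
enough to find a finite correspondence which is a left inverse of $\iota$. For
$0\leq j<m$, let $\tau_j$ be the finite correspondence
\[ C^{(m)}\longleftarrow C^{(j)}\times C^{(m-j)}\longrightarrow C^{(m-1)} \]
whose two arrows send $(D',D'')$ to $D'+D''$ and to $D'+(m-1-j)x$. The left
arrow is finite and flat, and is \'etale over the geometrically reduced
divisors.

Let $D$ be a geometric generic point of $C^{(m-1)}$, so that $D+x$ is reduced.
Let $s_j$ be the zero-cycle $\sum[D'+(m-1-j)x]$, summed over the effective
divisors $D'\leq D$ of degree $j$, and let $s_{-1}=0$. Sorting the subdivisors
of $D+x$ by whether they contain $x$ gives $\tau_j(D+x)=s_j+s_{j-1}$. Hence
$\rho:=\sum_{j}(-1)^{m-1-j}\tau_j$ satisfies $\rho(D+x)=s_{m-1}=[D]$. A finite
correspondence is determined by its geometric generic fibre, so
$\rho\circ\iota=\id$.
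\end{proof}

\subsection{Strata and elementary embeddings}

Choose an ordering $V=L_0\oplus\dots\oplus L_{n-1}$ of the summands. A point $E$
of $\Quot(V,m)$ determines effective divisors $D_0,\dots,D_{n-1}$ of total
degree $m$, by the rule that $E\cap(L_i\oplus\dots\oplus L_{n-1})$ projects onto
$L_i(-D_i)\subset L_i$. The \emph{type} of $E$ is the element $a\in I(n,m)$
given by
\[ a_0=\deg(D_0|_U)\qquad\text{and}\qquad a_i=\deg D_i\quad(1\leq i<n). \]
Thus $m-|a|$ is the multiplicity of $x$ in $D_0$. Let $Y_a$ be the locus of
points of type $a$.

\begin{lemma}\label{lemma strata}
If $J\subset I(n,m)$ is such that $Y=\bigcup_{a\in J}Y_a$ is open in
$\Quot(V,m)$, then $M^c(Y)\simeq\bigoplus_{a\in J}P_a$. In particular,
$M(\Quot(V,m))\simeq P(n,m)$.
\end{lemma}
\begin{proof}
We give all locally closed subsets their reduced structure. For $1\leq i<n$, put
$b_i:=a_i+\dots+a_{n-1}$. The cokernel of $L_i\oplus\dots\oplus L_{n-1}\to V/E$
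has length $m-b_i$, so $b_i$ is a lower semicontinuous function of $E$.

Suppose that $n>1$, and let $W=L_1\oplus\dots\oplus L_{n-1}$. We claim that the
locus $\{b_1=b\}$ is a vector bundle of rank $b$ over
$C^{(m-b)}\times\Quot(W,b)$. Let $E$ be a family in this locus over a reduced
scheme $S$, let $E_0$ be its image in $L_0$, and let $E'=E\cap W$. In the exact
sequence
\[ 0\to W/E'\to V/E\to L_0/E_0\to 0, \]
the last term is finite over $S$ with fibres of constant length $m-b$. It is
therefore flat, and so the first term is flat of length $b$. Moreover,
$E/E'\subset L_0\oplus W/E'$ is the graph of a homomorphism $E_0\to W/E'$.
Conversely, a point $(E_0,E')$ of $\Quot(L_0,m-b)\times\Quot(W,b)$ and a
homomorphism $E_0\to W/E'$ determine such a family $E$. As $E_0$ is a line
bundle, these homomorphisms form a vector bundle of rank $b$, which proves the
claim.

By induction on $n$, on the locus where all the $b_i$ are fixed, the map
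$(D_0,\dots,D_{n-1})$ to
\[ C^{(m-a_1-\dots-a_{n-1})}\times C^{(a_1)}\times\dots\times C^{(a_{n-1})} \]
is a tower of vector bundles of total rank $\sum b_i=\sum ia_i$. On this locus
$a_0$ is lower semicontinuous, and $Y_a$ is cut out by the condition that $D_0$
lies in $U^{(a_0)}+(m-|a|)x$. Hence $Y_a$ is locally closed, and
$M^c(Y_a)\simeq P_a$ by \ref{M1} and \ref{M2}.

Finally, order the types lexicographically by $(b_1,\dots,b_{n-1},a_0)$. By
semicontinuity, the union of the strata in any initial segment is closed. So $Y$
has a finite filtration by closed subsets whose successive differences are the
$Y_a$ with $a\in J$. As the $P_a$ are Chow motives, the associated triangles
\ref{M2} split one after the other.
\end{proof}

The main step uses our freedom to choose the ordering of the summands.

\begin{prop}\label{prop split}
Let $Q=\Quot(V,m)\to Q'=\Quot(V',m')$ be an elementary embedding. Then
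$M(Q)\to M(Q')$ is split injective with cokernel $\bigoplus_{a\in J}P_a$, where
$J=I(\rk V',m')\setminus I(\rk V,m)$.
\end{prop}
\begin{proof}
Let $n=\rk V$. In case \eqref{A}, stratify $Q'$ with the new summand $L$ placed
\emph{last}. For $E\in Q'$ of type $a$, we have
\[ E\in Q\iff L\subset E\iff D_n=0\iff a_n=0. \]
In case \eqref{B}, stratify $Q'$ with the twisted summand $L(x)$ placed
\emph{first}. The image of $E$ in $L(x)$ is $L(x-D_0)$, and $x$ has multiplicity
$m+1-|a|$ in $D_0$, so
\[ E\in Q\iff L(x-D_0)\subset L\iff x\leq D_0\iff |a|\leq m. \]
In both cases $Q'\setminus Q=\bigcup_{a\in J}Y_a$. By \ref{M2} and Lemma
\ref{lemma strata}, there is a distinguished triangle
\[ M(Q)\to M(Q')\to\bigoplus_{a\in J}P_a\to M(Q)[1], \]
and it splits because its first and third terms are Chow motives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm quot}]
After refining the sequence, we may assume that each map is elementary. Put
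$I_l=I(\rk V_l,m_l)$. By Proposition \ref{prop split}, the maps on motives are
split injective, so the colimit is the direct sum of the first term and of all
the cokernels. The first term is $\bigoplus_{a\in I_0}P_a$ by Lemma
\ref{lemma strata}, and the $l$th cokernel is
$\bigoplus_{a\in I_{l+1}\setminus I_l}P_a$. It remains to note that
$\bigcup_l I_l=I(\sup\rk V_l,\sup m_l)$.
\end{proof}

\begin{rmk}
A Quot scheme in the middle of the sequence occurs in two elementary embeddings,
which may call for different orderings of the summands. This causes no
difficulty, since the proof uses only the isomorphism class of each cokernel and
never compares two decompositions of the same motive.
\end{rmk}

\section{The stack of torsion sheaves}

Laumon \cite{Laumon} studies $\Coh_{0,d}$ by adding a full flag to a torsion
sheaf. We add a system of generators instead, and use that the space of such
systems becomes contractible as their number grows. This is the principle behind
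the geometric classifying spaces of Morel and Voevodsky \cite[\S 4.2]{MV}; for
finite sheaves on an affine scheme, the analogue of Proposition
\ref{prop generators} below is \cite[Proposition 4.7]{HJNTY}. We formulate the
principle in a way that also applies in positive rank.

\begin{defn}
Let $\cY_0\to\cY_1\to\cdots$ be a sequence of presheaves over a presheaf $\fX$.
Given $S\in\Sm_k$ and $S\to\fX$, write $p:\cY_{l,S}\to S$ for the base change of
$\cY_l$. The sequence \emph{contracts over $S$} if for every $l$ there are
$l'\geq l$, a section $\sigma:S\to\cY_{l',S}$, and an $S$-morphism
$\AA^1\times\cY_{l,S}\to\cY_{l',S}$ which is the transition map at $0$ and is
$\sigma\circ p$ at $1$.
\end{defn}

\begin{lemma}\label{lemma contract}
Suppose that for every $S\to\fX$ with $S\in\Sm_k$, the sequence contracts over
the members of a Zariski cover of $S$. Then $\colim_l M(\cY_l)\to M(\fX)$ is an
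isomorphism.
\end{lemma}
\begin{proof}
Let $\cY=\colim\cY_l$. The presheaf $\fX$ is the colimit of the $S\in\Sm_k$
mapping to it, and colimits of presheaves commute with base change. So it is
enough to show that each $M(\cY_S)\to M(S)$ is an isomorphism.

An open cover $S=S_1\cup S_2$ gives a Mayer--Vietoris triangle for $M(\cY_S)$,
compatible with the one for $M(S)$, because $\cY_S$ is a colimit of smooth
$k$-schemes mapping to $S$. Contractions restrict to open subschemes. By
induction on the size of a finite cover, we may thus assume that the sequence
contracts over $S$. For a compact object $A$ of $\DM(k,R)$, consider
\[ \Hom(A,M(\cY_S))=\colim_l\Hom(A,M(\cY_{l,S}))\longrightarrow\Hom(A,M(S)). \]
This map is surjective because a section $\sigma$ exists. It is injective
because the transition map from $l$ to $l'$ acts as $\sigma_*p_*$, and so kills
the kernel of $p_*$. We conclude by compact generation.
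\end{proof}

\begin{prop}\label{prop generators}
The maps $\Quot(\cO^l,d)\to\Coh_{0,d}$, $E\mapsto\cO^l/E$, induce an isomorphism
\[ \colim_l M(\Quot(\cO^l,d))\simeq M(\Coh_{0,d}), \]
where the transition maps are $E\mapsto E\oplus\cO$.
\end{prop}
\begin{proof}
Let $T$ be a family of torsion sheaves of length $d$ over an affine
$S\in\Sm_k$. The base change of $\Quot(\cO^l,d)$ to $S$ parametrises surjections
$\phi:\cO^l\to T$, and the transition maps are $\phi\mapsto(\phi,0)$. The
support of $T$ is finite over $S$, hence affine, so there is a surjection
$\tau:\cO^r\to T$. For every $t\in\AA^1$, the map
\[ ((1-t)\phi,\ t\tau):\cO^l\oplus\cO^r\to T \]
is surjective, since $t$ and $1-t$ have no common zero. This is a homotopy from
the transition map to the section $(0,\tau)$, so Lemma \ref{lemma contract}
applies.
\end{proof}

This yields part (1) of Theorem \ref{main thm}.

\begin{thm}\label{thm torsion}
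For $d\geq0$, we have
\[ M(\Coh_{0,d})\simeq\bigoplus_{d_0+d_1+\cdots=d}\ \bigotimes_{i\geq0}
M(C^{(d_i)})\{id_i\}. \]
If $R=\QQ$, then
$M(\Coh_{0,d})\simeq\Sym^dM(\Coh_{0,1})\simeq\Sym^dM(C\times B\GG_m)$.
\end{thm}
\begin{proof}
Proposition \ref{prop generators} and Theorem \ref{thm quot} give
$M(\Coh_{0,d})\simeq P(\infty,d)$. Fix $a_i=d_i$ for $i\geq1$, and put
$d_0=d-\sum_{i\geq1}d_i$. Summing over $0\leq a_0\leq d_0$ by Lemma
\ref{lemma sym} gives the first formula. In particular,
$M(\Coh_{0,1})\simeq\bigoplus_{i\geq0}M(C)\{i\}$.

Now let $R=\QQ$. Then $M(C^{(j)})\simeq\Sym^jM(C)$, since the motive of the
finite quotient $C^j/S_j$ is the invariant part of $M(C^j)$
\cite[Corollaire 2.1.166]{Ayoub}. Moreover, $S_j$ acts trivially on
$\QQ\{i\}^{\otimes j}$. The first formula therefore reads
\[ M(\Coh_{0,d})\simeq\bigoplus_{d_0+d_1+\cdots=d}\ \bigotimes_{i\geq0}
\Sym^{d_i}(M(C)\{i\})\simeq\Sym^d\Bigl(\bigoplus_{i\geq0}M(C)\{i\}\Bigr)
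\simeq\Sym^dM(\Coh_{0,1}). \]
Lastly, a family of sheaves of length one over $S$ is a line bundle on the graph
of a morphism $S\to C$, so $\Coh_{0,1}\simeq C\times B\GG_m$.
\end{proof}

\section{The stack of vector bundles}

From now on $n>0$. In the spirit of \cite{BGL}, we rigidify a sheaf by a generic
trivialisation. A \emph{frame of level $l\geq0$} of a flat family $E$ of rank
$n$ sheaves over $S$ is a homomorphism
\[ \phi:\cO(-lx)^n\to E \]
which is injective on each fibre $C_s$, or equivalently bijective at the generic
point of each fibre. By the local criterion for flatness, such a $\phi$ is
injective with $S$-flat cokernel. A frame of level $l$ restricts to a frame of
any higher level.

For vector bundles, the next proposition is a form of
\cite[Theorem 1.1]{HPL1}. We prove it by a straight-line homotopy towards a
frame with a much larger pole at $x$, which works equally well for sheaves with
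torsion.

\begin{prop}\label{prop frames}
Let $\fX$ be $\Bun_{n,d}$ or $\Coh_{n,d}$, and let $\cY_l$ be the stack of pairs
$(E,\phi)$ with $E$ in $\fX$ and $\phi$ a frame of level $l$. Then
$\colim_lM(\cY_l)\simeq M(\fX)$.
\end{prop}
\begin{proof}
We verify the hypothesis of Lemma \ref{lemma contract}. Let $E$ be a family over
an affine $S\in\Sm_k$, let $s\in S$, and let $\eta$ be the generic point of
$C_s$. As $S\times U$ is affine, there are $n$ sections of $E$ over $S\times U$
which form a basis of $E\otimes\kappa(\eta)$. They extend to a homomorphism
$\sigma_0:\cO(-l_0x)^n\to E$ for some $l_0\geq0$. The open subset of $S\times C$
on which $\sigma_0$ is surjective projects onto an open neighbourhood of $s$,
and over this neighbourhood $\sigma_0$ is a frame. We replace $S$ by it. On each
fibre, the cokernel of $\sigma_0$ has length $e:=d+nl_0$.

Given $l$, choose $f\in\cO(U)$ with a pole of order $r>l+e$ at $x$. Then
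$\sigma:=f\sigma_0$ is a frame of level $l':=l_0+r\geq l$. It suffices to show
that, for each frame $\phi$ of level $l$ and each $t\in\AA^1$, the homomorphism
\[ \phi_t:=(1-t)\phi+t\sigma:\cO(-l'x)^n\to E \]
is a frame. This is a condition on fibres, so we may work over a field $K$ with
$t\in K$. It is clear for $t=0$, so assume $t\neq0$.

At the generic point of $C_K$, write $\phi=\sigma_0\circ A$, where $A$ is an
$n\times n$ matrix over $K(C)$. Let $z$ be a uniformiser of the local ring
$\Lambda$ of $C_K$ at $x$. Since $z^e$ kills the stalk of $\coker\sigma_0$ at
$x$, we have
\[ \phi(z^{l+e}\Lambda^n)\subset z^eE_x\subset\sigma_0(z^{l_0}\Lambda^n). \]
So the entries of $A$ have poles of order at most $l+e$ at $x$, and $f^{-1}A$
vanishes at $x$. At the generic point,
\[ \phi_t=\sigma\circ\bigl(t\cdot\id+(1-t)f^{-1}A\bigr). \]
The determinant of the second factor takes the value $t^n\neq0$ at $x$, so it is
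a non-zero rational function. Hence $\phi_t$ is a frame.
\end{proof}

Part (2) of Theorem \ref{main thm} now follows.

\begin{thm}\label{thm bun}
For $n>0$ and $d\in\ZZ$, we have
\[ M(\Bun_{n,d})\simeq M(\Jac(C))\otimes M(B\GG_m)\otimes
\bigotimes_{i=1}^{n-1}Z(C,R\{i\}). \]
\end{thm}
\begin{proof}
The dual of a frame of a vector bundle $E$ is a fibrewise injection
$E^\vee\to\cO(lx)^n$. For $\fX=\Bun_{n,d}$ and $d+nl\geq0$, this identifies
$\cY_l$ with $\Quot(\cO(lx)^n,d+nl)$. The transition map comes from the
inclusion $\cO(lx)^n\subset\cO((l+1)x)^n$, so it is a composite of $n$
embeddings of the form \eqref{B}. Proposition \ref{prop frames} and Theorem
\ref{thm quot} give
\[ M(\Bun_{n,d})\simeq P(n,\infty). \]
Since $\Jac(C)$ represents line bundles of degree zero trivialised along $x$, we
have $\Bun_{1,0}\simeq\Jac(C)\times B\GG_m$. The case $n=1$ thus shows that
$P(1,\infty)\simeq M(\Jac(C))\otimes M(B\GG_m)$. In $I(n,\infty)$ there is no
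bound on $|a|$, so distributing tensor products over direct sums gives
\begin{equation}\label{eq product}
P(n,\infty)\simeq M(\Jac(C))\otimes M(B\GG_m)\otimes
\bigotimes_{1\leq i<n}Z(C,R\{i\})
\end{equation}
for all $1\leq n\leq\infty$. For finite $n$, this is the required formula.
\end{proof}

\begin{rmk}\label{rmk integral}
For general $R$, motives of stacks are defined in \cite{HPL1} through
approximation by schemes. For $\Bun_{n,d}$, that definition gives
$\colim_lM(\Quot(\cO(lx)^n,nl-d))$ by \cite[Theorem 1.1]{HPL1}, which is again
$P(n,\infty)$ by Theorem \ref{thm quot}. For $B\GG_m$, both definitions give
$M(\PP^\infty)$ \cite[\S 4, Proposition 3.7]{MV}. Theorem \ref{thm bun}
therefore proves \cite[Conjecture 1.3]{HPL1} for all $R$ in which the
exponential characteristic is invertible, and in particular for $R=\ZZ$ in
characteristic zero.
\end{rmk}

\section{The stack of coherent sheaves}

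Both \cite{Heinloth} and \cite{HPL3} stratify $\Coh_{n,d}$ by the length of the
torsion subsheaf, and find that the answer does not depend on $n>0$. We use
instead that a framed sheaf is an extension of a torsion sheaf by a fixed vector
bundle, a point of view familiar from \cite{Laumon}. This shows the independence
of $n$ and $d$ before any motive has been computed.

\begin{prop}\label{prop stable}
For $n>0$ and $d\in\ZZ$, we have
\[ M(\Coh_{n,d})\simeq\colim_mM(\Coh_{0,m}), \]
where the transition maps are $T\mapsto k_x\oplus T$.
\end{prop}
\begin{proof}
Take $\fX=\Coh_{n,d}$ in Proposition \ref{prop frames}, and let $d+nl\geq0$.
Then $\cY_l$ is the stack of extensions
\[ 0\to\cO(-lx)^n\to E\to T\to0 \]
with $T$ in $\Coh_{0,d+nl}$. The map $c_l:\cY_l\to\Coh_{0,d+nl}$ recording $T$
has a section $s_l$, given by the split extension. Pushing out an extension
along multiplication by $t\in\AA^1$ on $\cO(-lx)^n$ defines a morphism
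$\AA^1\times\cY_l\to\cY_l$, which is $s_l\circ c_l$ at $t=0$ and the identity at
$t=1$. Thus $M(c_l)$ and $M(s_l)$ are inverse isomorphisms. The composite
\[ \Coh_{0,d+nl}\xrightarrow{\ s_l\ }\cY_l\longrightarrow\cY_{l+1}
\xrightarrow{\ c_{l+1}\ }\Coh_{0,d+n(l+1)} \]
sends $T$ to $\bigl(\cO(-lx)/\cO(-(l+1)x)\bigr)^n\oplus T\simeq k_x^n\oplus T$.
So the sequence $(M(\cY_l))_l$ is isomorphic to a cofinal subsequence of
$(M(\Coh_{0,m}))_m$, and the result follows from Proposition \ref{prop frames}.
\end{proof}

It remains to prove part (3) of Theorem \ref{main thm}.

\begin{thm}\label{thm coh}
For $n>0$ and $d\in\ZZ$, we have
\[ M(\Coh_{n,d})\simeq M(\Jac(C))\otimes M(B\GG_m)\otimes
\bigotimes_{i=1}^{\infty}Z(C,R\{i\}). \]
\end{thm}
\begin{proof}
For $m,l\geq1$, let $Q_{m,l}:=\Quot(\cO^{m+l},m)$. These schemes form a
commutative diagram under the maps
\[ Q_{m,l}\to Q_{m,l+1},\ \ E\mapsto E\oplus\cO,\qquad\text{and}\qquad
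Q_{m,l}\to Q_{m+1,l},\ \ E\mapsto\cO(-x)\oplus E. \]
The first map is of the form \eqref{A}. The second is the composite of
\eqref{A} and \eqref{B}, both with $L=\cO(-x)$, and its effect on quotient
sheaves is $T\mapsto k_x\oplus T$. Applying in turn Proposition
\ref{prop stable}, Proposition \ref{prop generators}, the cofinality of the
diagonal in $\NN^2$ and Theorem \ref{thm quot}, we obtain
\[ M(\Coh_{n,d})\simeq\colim_mM(\Coh_{0,m})\simeq\colim_m\colim_lM(Q_{m,l})
\simeq\colim_mM(Q_{m,m})\simeq P(\infty,\infty). \]
The formula is now the case $n=\infty$ of \eqref{eq product}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann
surfaces}, Philos. Trans. R. Soc. Lond., Ser. A \textbf{308} (1983), 523--615.

\bibitem{Ayoub}
J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles
\'evanescents dans le monde motivique I}, Ast\'erisque \textbf{314} (2007).

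\bibitem{Bifet}
E.~Bifet, \emph{Sur les points fixes du sch\'ema
$\mathrm{Quot}_{\mathcal O_X^r/X/k}$ sous l'action du tore
$\mathbf G_{m,k}^r$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{309} (1989),
609--612.

\bibitem{BGL}
E.~Bifet, F.~Ghione and M.~Letizia, \emph{On the Abel--Jacobi map for divisors
of higher rank on a curve}, Math. Ann. \textbf{299} (1994), 641--672. Numbering
as in arXiv:alg-geom/9203004.

\bibitem{CD}
D.-C. Cisinski and F.~D\'eglise, \emph{Integral mixed motives in equal
characteristic}, Doc. Math. (2015), Extra vol.: Alexander S. Merkurjev's
sixtieth birthday, 145--194.

\bibitem{Collino}
A.~Collino, \emph{The rational equivalence ring of symmetric products of
curves}, Illinois J. Math. \textbf{19} (1975), 567--583.

\bibitem{dB}
S.~del Ba\~no, \emph{On the Chow motive of some moduli spaces}, J. Reine Angew.
Math. \textbf{532} (2001), 105--132.

\bibitem{Dold}
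A.~Dold, \emph{Decomposition theorems for $S(n)$-complexes}, Ann. of Math. (2)
\textbf{75} (1962), 8--16.

\bibitem{Heinloth}
J.~Heinloth, \emph{Cohomology of the moduli stack of coherent sheaves on a
curve}, Geometry and arithmetic, EMS Ser. Congr. Rep., Eur. Math. Soc.,
Z\"urich, 2012, pp.~165--171.

\bibitem{HPL1}
V.~Hoskins and S.~Pepin Lehalleur, \emph{On the Voevodsky motive of the moduli
stack of vector bundles on a curve}, Q. J. Math. \textbf{72} (2021), 71--114.
Numbering as in arXiv:1711.11072.

\bibitem{HPL2}
V.~Hoskins and S.~Pepin Lehalleur, \emph{A formula for the Voevodsky motive of
the moduli stack of vector bundles on a curve}, Geom. Topol. \textbf{25} (2021),
3555--3589. Numbering as in arXiv:1809.02150.

\bibitem{HPL3}
V.~Hoskins and S.~Pepin Lehalleur, \emph{Voevodsky motives of stacks of coherent
sheaves on a curve}, arXiv:2208.03204.

\bibitem{HJNTY}
M.~Hoyois, J.~Jelisiejew, D.~Nardin, B.~Totaro and M.~Yakerson, \emph{The
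Hilbert scheme of infinite affine space and algebraic K-theory},
arXiv:2002.11439.

\bibitem{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves},
second ed., Cambridge University Press, 2010.

\bibitem{Karpenko}
N.~A. Karpenko, \emph{Cohomology of relative cellular spaces and of isotropic
flag varieties}, St. Petersburg Math. J. \textbf{12} (2001), 1--50.

\bibitem{Kelly}
S.~Kelly, \emph{Voevodsky motives and $l$dh-descent}, Ast\'erisque \textbf{391}
(2017).

\bibitem{Laumon}
G.~Laumon, \emph{Correspondance de Langlands g\'eom\'etrique pour les corps de
fonctions}, Duke Math. J. \textbf{54} (1987), 309--359.

\bibitem{HTT}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies, vol.~170,
Princeton University Press, 2009.

\bibitem{MVW}
C.~Mazza, V.~Voevodsky and C.~Weibel, \emph{Lecture notes on motivic
cohomology}, Clay Mathematics Monographs, vol.~2, American Mathematical Society,
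2006.

\bibitem{MV}
F.~Morel and V.~Voevodsky, \emph{$\mathbf A^1$-homotopy theory of schemes},
Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem{Voevodsky}
V.~Voevodsky, \emph{Triangulated categories of motives over a field}, Cycles,
transfers, and motivic homology theories, Annals of Mathematics Studies,
vol.~143, Princeton University Press, 2000, pp.~188--238.

\end{thebibliography}

\end{document}
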